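\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\cO{{\mathcal O}}
\newcommand\bQ{{\mathbf{Q}}}
\newcommand\bZ{{\mathbf{Z}}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fsl{{\mathfrak{sl}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\GL{{\mathrm{GL}}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[Representation growth by Gaussian elimination]
{Representation growth of special linear groups by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
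We give a short proof that the representation zeta function of a compact open
subgroup of $\SL_d$ over a $p$-adic field has abscissa of convergence less than
$2$. The only result we quote is the Kirillov orbit method. The rest is Gaussian
elimination, one commutator of block matrices, and induction on $d$. The argument
covers all residue characteristics and gives the explicit bound $2-1/(d-1)$ for
$d\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the following estimate.

\begin{theorem}\label{thmCount}
Given a positive integer $d$ and a prime $p$, there is a constant $C$ such that,
for every $n\ge 1$, the group $\SL_d(\bZ_p)$ has fewer than $Cn^{2-1/d}$
isomorphism classes of continuous irreducible complex representations of
dimension at most $n$.
\end{theorem}

The problem of finding an exponent independent of $d$ goes back to Larsen and
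Lubotzky \cite{LL}, and Aizenbud and Avni \cite{AA} solved it with the exponent
$22$. The exponent $2$ was announced by Budur and Zordan \cite{BZ}. Their argument
has a gap, described in their erratum, and the first complete proof is due to
Budur \cite{B}. The constant $C$ may depend on $d$ and $p$. This is how the
quadratic bound is stated in \cite{B}, and it is the sense in which
\cite[Theorem 1.1]{BZ} follows from \cite[Theorem 1.2]{BZ}.

Write $r_n(\Gamma)$ for the number of continuous irreducible complex
representations of dimension $n$ of a profinite group $\Gamma$, up to isomorphism.
The \emph{representation zeta function} of $\Gamma$ is
$$
\zeta_\Gamma(s)=\sum_{n\ge 1}r_n(\Gamma)n^{-s},
$$
and its \emph{abscissa of convergence} $\alpha_\Gamma$ is the infimum of the real
$s$ for which the sum is finite. For $s\ge 0$ one has
$r_1(\Gamma)+\dots+r_n(\Gamma)\le \zeta_\Gamma(s)\,n^s$. Taking $s=2-1/d$, we see
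that Theorem \ref{thmCount} follows from our main result.

\begin{theorem}\label{thmMain}
Let $K$ be a non-archimedean local field of characteristic zero, and let $d\ge 1$.
Every compact open subgroup $\Gamma$ of $\SL_d(K)$ satisfies $\alpha_\Gamma<2$.
More precisely, for $d\ge 2$,
$$
\alpha_\Gamma\le 2-\frac1{d-1}.
$$
\end{theorem}

The first assertion is \cite[Theorem 1.2]{BZ}. The second is sharp for $d=2$, where
$\alpha_\Gamma=1$ by \cite{J,AKOV12}. It is not sharp in general: the abscissa of
$\SL_3(\bZ_p)$ is $2/3$ for $p>3$, by \cite{AKOV13}.

The earlier proofs of $\alpha_\Gamma<2$ known to us use the criterion of \cite{AA},
which translates this inequality into rationality of the singularities of the
representation variety of a surface group of genus two. Budur \cite{B} verifies the
criterion using deformation theory, \'etale slices, Crawley-Boevey's results on
quiver moment maps, and Musta\c{t}\u{a}'s theorem on jet schemes. Herbig, Schwarz
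and Seaton \cite{HSS} verify it for all semi-simple groups, using symplectic slices
and again jet schemes. We treat only $\SL_d$, and we need neither the criterion nor
any algebraic geometry.

The closest precedent for our method is \cite[Theorem 1.1]{AKOV12}. There Avni,
Klopsch, Onn and Voll combine the orbit method with the fact that non-zero coadjoint
orbits of $\SL_d$ have dimension at least $2d-2$, and obtain $\alpha_\Gamma\le d-1$.
We turn their estimate into a recursion. After moving the largest entry of a matrix
to a corner and clearing its row and column, we bound the index of its centralizer
from below by a product of three factors. The first is the one used in
\cite{AKOV12}. The second is the corresponding index for the middle block, of size
$d-2$. The third comes from a single further entry, and is what brings the bound
strictly below $2$. The passage from $d$ to $d-2$ by removing a Heisenberg
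subalgebra is a classical device, namely Kostant's cascade in type $A$ \cite{Ko}.

The geometric theorem of \cite{B} can in turn be recovered from the estimate.

\begin{cor}
If $\Sigma_n$ is a compact Riemann surface of genus $n\ge 2$, then the $\bQ$-scheme
$\Hom(\pi_1(\Sigma_n),\SL_d)$ has rational singularities.
\end{cor}

Indeed, by \cite[Theorem IV]{AA} this holds provided that $\alpha_\Gamma<2n-2$ for
all $K$ and $\Gamma$ as in Theorem \ref{thmMain}. This deduction is the one made in
\cite{BZ}, and it plays no role below.

The group $\SL_1$ is trivial, so we need only prove Theorem \ref{thmMain} for
$d\ge2$. We write $\cO$ for the valuation ring of $K$, $\varpi$ for a uniformizer,
and $q=|\cO/\varpi\cO|$. The identity matrix is $I$, the matrix units are $E_{ij}$,
and $[A,B]=AB-BA$. All series have non-negative terms and take values in
$[0,\infty]$.

\section{Reduction to a sum over matrices}

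Let $D=K/\cO$. A matrix over $D$ can be multiplied on either side by a matrix over
$\cO$. For $X\in\Mat_d(D)$, put
$$
C(X)=\{A\in\Mat_d(\cO)\mid AX=XA\},\qquad N(X)=[\Mat_d(\cO):C(X)].
$$
Equivalently, $N(X)$ is the order of the finite group $[X,\Mat_d(\cO)]$. This number
does not change if we conjugate $X$ by an element of $\GL_d(\cO)$, or add to $X$ a
scalar matrix $zI$ with $z\in D$. We may therefore define
$$
P_d=\Mat_d(D)/DI,\qquad Z_d(\sigma)=\sum_{X\in P_d}N(X)^{-\sigma}.
$$
Note that $Z_1(\sigma)=1$.

Let $\Gamma_m$ be the kernel of $\SL_d(\cO)\to\SL_d(\cO/\varpi^m\cO)$, and let
$\fg_m=\varpi^m\fsl_d(\cO)$, so that $\Gamma_m=\exp\fg_m$ for large $m$. For a
continuous character $\omega$ of the additive group $\fg_m$, put
$$
\Rad\omega=\{A\in\fg_m\mid \omega([A,B])=1\text{ for all }B\in\fg_m\}.
$$
We use the orbit method, due in this setting to Howe \cite{H}, Jaikin-Zapirain
\cite{J} and Gonz\'alez-S\'anchez \cite{G}, in the following standard form. It has
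no restriction on the residue characteristic.

\begin{theorem}[{\cite[Section 2.1, formula (2.1)]{AKOV12}}]\label{thmOrbit}
For all sufficiently large $m$,
$$
\zeta_{\Gamma_m}(s)=\sum_\omega\,[\fg_m:\Rad\omega]^{-1-s/2},
$$
where $\omega$ runs over the continuous characters of $\fg_m$.
\end{theorem}

This is an identity of Dirichlet series, and says nothing about convergence. It
records that the irreducible representations correspond to the coadjoint orbits,
that the orbit of $\omega$ has $[\fg_m:\Rad\omega]$ elements, and that the dimension
of the representation is the square root of this number.

\begin{lemma}\label{lemCompare}
For every compact open subgroup $\Gamma$ of $\SL_d(K)$ and every $s\ge 0$, there is
a constant $c$ with $\zeta_\Gamma(s)\le c\,Z_d(1+s/2)$.
\end{lemma}

\begin{proof}
Choose $m$ such that Theorem \ref{thmOrbit} applies and $\Gamma_m\subset\Gamma$.
Every irreducible representation $\rho$ of $\Gamma$ contains an irreducible
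representation $\theta$ of $\Gamma_m$, and then $\dim\rho\ge\dim\theta$. By Frobenius
reciprocity $\rho$ occurs in the representation induced from $\theta$, so each
$\theta$ arises from at most $[\Gamma:\Gamma_m]$ classes $\rho$. Hence
$\zeta_\Gamma(s)\le[\Gamma:\Gamma_m]\,\zeta_{\Gamma_m}(s)$.

Fix an additive character $\psi$ of $K$ which is trivial on $\cO$ but not on
$\varpi^{-1}\cO$. The pairing $\psi(\tr XB)$ identifies $\Mat_d(D)$ with the
Pontryagin dual of $\Mat_d(\cO)$. Testing against the $\cO$-multiples of $E_{ij}$
and $E_{ii}-E_{jj}$, for $i\neq j$, shows that the annihilator of $\fsl_d(\cO)$ is
$DI$. So the formula
$$
\omega_X(\varpi^mB)=\psi(\tr XB),\qquad B\in\fsl_d(\cO),
$$
defines a bijection $X\mapsto\omega_X$ from $P_d$ to the characters of $\fg_m$. Since
$\tr (X[A,B])=\tr([X,A]B)$, we have
$$
\Rad\omega_X=\{A\in\fg_m\mid [X,A]\in DI\}.
$$
Thus $[\fg_m:\Rad\omega_X]$ is the order of the image of $[X,\fg_m]$ in $P_d$.

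As $K$ has characteristic zero, the numbers $e_1=|\cO/d\cO|$ and
$e_2=[\Mat_d(\cO):\fg_m+\cO I]$ are finite. Commutators have trace zero, so
$[X,\fg_m]$ contains at most $e_1$ scalar matrices. Also
$[X,\fg_m]=[X,\fg_m+\cO I]$ has index at most $e_2$ in $[X,\Mat_d(\cO)]$. Therefore
$[\fg_m:\Rad\omega_X]\ge N(X)/(e_1e_2)$, and Theorem \ref{thmOrbit} gives the claim.
\end{proof}

The condition $s>2-1/(d-1)$ is equivalent to $1+s/2>2-1/(2d-2)$. By
Lemma \ref{lemCompare}, Theorem \ref{thmMain} is thus reduced to a statement of
linear algebra.

\begin{theorem}\label{thmTec}
If $d\ge 2$ and $\sigma>2-1/(2d-2)$, then $Z_d(\sigma)$ is finite.
\end{theorem}

\section{Proof of Theorem \ref{thmTec}}

The cyclic submodules of $D$ are the modules $\varpi^{-k}\cO/\cO$ with $k\ge0$, and
they form a chain. For $w\in D$ put $\|w\|=|\cO w|$; this is also the index in $\cO$
of the annihilator of $w$. The letter $T$ will run over $1,q,q^2,\dots$. Exactly $T$
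elements $w\in D$ satisfy $\|w\|\le T$, so
\begin{equation}\label{eqD}
\sum_{w\in D}\|w\|^{-\sigma}\le\sum_T T^{1-\sigma}<\infty\qquad\text{for }\sigma>1.
\end{equation}

Let $d\ge2$. We say that $X\in\Mat_d(D)$ is \emph{pivoted of size $T$} if $X_{11}=0$,
the corner entry $t=X_{d1}$ has $\|t\|=T$, and all entries of $X$ lie in $\cO t$. We
say that $X$ is \emph{reduced of size $T$} if in addition it has the form
\begin{equation}\label{eqReduced}
X=\begin{pmatrix}0&u&a\\ 0&Y&v\\ t&0&b\end{pmatrix}
\end{equation}
with diagonal blocks of sizes $1,d-2,1$. For $d=2$ the middle row and column are
absent, here and in all block matrices below.

\begin{lemma}\label{lemElim}
We have
$$
Z_d(\sigma)\le d\cdot d!\,\sum_T T^{2d-4}
\sum_{\substack{X\text{ reduced}\\ \text{of size }T}}N(X)^{-\sigma}.
$$
\end{lemma}

\begin{proof}
We use two operations: conjugation by $\GL_d(\cO)$, and replacing $X$ by
$X-X_{11}I$. Both preserve $N(X)$, and neither enlarges the submodule of $D$
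generated by the entries.

First we choose a pivot. Represent a class in $P_d$ by the matrix $X$ with
$X_{11}=0$, and let $M$ be the cyclic module generated by its entries. If no
off-diagonal entry generates $M$, then these entries all lie in $\varpi M$, and some
$X_{jj}$ with $j\ne1$ generates $M$. In that case we conjugate by $I+E_{j1}$. The
entry in position $(j,1)$ becomes $X_{j1}-X_{1j}-X_{jj}$, which generates $M$. In
either case, conjugation by a permutation matrix now moves a generator of $M$ to
position $(d,1)$, and the second operation makes the matrix pivoted. The conjugating
matrix belongs to a fixed set of at most $d\cdot d!$ elements, so
$$
Z_d(\sigma)\le d\cdot d!\sum_{X\text{ pivoted}}N(X)^{-\sigma}.
$$

Next we eliminate. Fix $T=q^k$ and a set $S\subset\cO$ of $T$ representatives for
$\cO/\varpi^k\cO$. Given a pivoted matrix $X$ of size $T$, write
$$
X=\begin{pmatrix}0&*&*\\ tx&*&*\\ t&ty&*\end{pmatrix}
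\qquad\text{and put}\qquad
g=\begin{pmatrix}1&y&0\\ 0&I&-x\\ 0&0&1\end{pmatrix},
$$
where the column $x$ and the row $y$ have entries in $S$. The first column of
$gXg^{-1}$ equals that of $gX$, and has blocks $(yx)t,\,0,\,t$. The last row of
$gXg^{-1}$ equals that of $Xg^{-1}$, and has blocks $t,\,0,\,*$. Hence
$X'=gXg^{-1}-(yx)tI$ is reduced of size $T$, and $N(X')=N(X)$. The triple $(X',x,y)$
determines $X$ up to a scalar matrix, and so determines $X$, because $X_{11}=0$.
There are $T^{2d-4}$ pairs $(x,y)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTec}]
In Lemma \ref{lemIndex} we check that a reduced matrix \eqref{eqReduced} of size $T$
satisfies
\begin{equation}\label{eqIndex}
N(X)\ge
\begin{cases}
T^2&\text{if }d=2,\\
T^{2d-2}\,N(Y)\,\|v_1\|&\text{if }d\ge3,
\end{cases}
\end{equation}
where $v_1$ is the first entry of the column $v$. We use this to argue by induction
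on $d$.

For $d=2$ there are at most $T^3$ reduced matrices of size $T$. Lemma \ref{lemElim}
gives $Z_2(\sigma)\le 4\sum_TT^{3-2\sigma}$, which is finite for $\sigma>3/2$.

Let $d\ge3$. We count the reduced matrices of size $T$ for which the entry $v_1$ and
the class of $Y$ in $P_{d-2}$ are prescribed. Such a matrix is determined by
$t,a,b,Y_{11}$, the $d-2$ entries of $u$, and the other $d-3$ entries of $v$. Each of
these $2d-1$ entries takes at most $T$ values, so there are at most $T^{2d-1}$ such
matrices. Lemma \ref{lemElim} and \eqref{eqIndex} now give
$$
Z_d(\sigma)\le d\cdot d!\,
\Bigl(\sum_T T^{4d-5-(2d-2)\sigma}\Bigr)
\Bigl(\sum_{w\in D}\|w\|^{-\sigma}\Bigr)\,Z_{d-2}(\sigma).
$$
The hypothesis on $\sigma$ says that $(2d-2)\sigma>4d-5$, so the first sum is a
convergent geometric series. The second sum is finite by \eqref{eqD}. The last factor
equals $1$ if $d=3$. If $d\ge4$ it is finite by induction, because $2-1/(2d-2)$
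increases with $d$.
\end{proof}

\begin{rmk}
Without the factor $\|v_1\|$ in \eqref{eqIndex}, the exponent $4d-5$ would become
$4d-4$, and we would only obtain $\alpha_\Gamma\le2$.
\end{rmk}

\section{The centralizer of a reduced matrix}

It remains to carry out the computation on which the induction rests.

\begin{lemma}\label{lemIndex}
Every reduced matrix $X$ of size $T$ satisfies \eqref{eqIndex}.
\end{lemma}

\begin{proof}
Let $L$ be the additive group of the matrices over $\cO$ of the form
$$
A=\begin{pmatrix}\lambda&\xi&\mu\\ 0&B&\eta\\ 0&0&0\end{pmatrix},
$$
with the same block sizes as in \eqref{eqReduced}. Then $N(X)\ge[L:L\cap C(X)]$.
Multiplying out, we find
$$
AX-XA=\begin{pmatrix}
*&*&*\\
t\eta&BY-YB&Bv+b\eta-Y\eta\\
-t\lambda&-t\xi&-t\mu
\end{pmatrix}.
$$
Suppose that this matrix vanishes. Then the entries of $\eta$ annihilate $t$. Since
all entries of $X$ lie in $\cO t$, it follows that $b\eta=0$ and $Y\eta=0$. Hence
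every $A\in L\cap C(X)$ satisfies:
\begin{enumerate}
\item[(i)] $\lambda$, $\mu$, and all entries of $\xi$ and $\eta$ annihilate $t$;
\item[(ii)] $B\in C(Y)$ and $Bv=0$.
\end{enumerate}

Condition (i) confines each of $2d-2$ coordinates to an ideal of index $T$, so it
defines a subgroup of $L$ of index $T^{2d-2}$. This settles the case $d=2$.

Let $d\ge3$. Condition (ii) says that $B$ lies in the kernel of the homomorphism
$C(Y)\to D^{d-2}$, $B\mapsto Bv$. This kernel has index $N(Y)\,|C(Y)v|$ in
$\Mat_{d-2}(\cO)$. As $C(Y)$ contains the scalar matrices,
$$
|C(Y)v|\ge|\cO v|\ge\|v_1\|.
$$
Conditions (i) and (ii) involve disjoint sets of entries of $A$, so the two indices
multiply. Thus $[L:L\cap C(X)]\ge T^{2d-2}N(Y)\|v_1\|$.
\end{proof}

\begin{thebibliography}{AKOV13}

\bibitem[AA]{AA}
A. Aizenbud, N. Avni, Representation growth and rational singularities of the moduli
space of local systems. Invent. Math. 204 (2016), 245--316.

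\bibitem[AKOV12]{AKOV12}
N. Avni, B. Klopsch, U. Onn, C. Voll, Representation zeta functions of some compact
$p$-adic analytic groups. In: Zeta functions in algebra and geometry, Contemp. Math.
566, Amer. Math. Soc., 2012. arXiv:1011.6533.

\bibitem[AKOV13]{AKOV13}
N. Avni, B. Klopsch, U. Onn, C. Voll, Representation zeta functions of compact
$p$-adic analytic groups and arithmetic groups. Duke Math. J. 162 (2013), 111--197.

\bibitem[B]{B}
N. Budur, Rational singularities, quiver moment maps, and representations of surface
groups. arXiv:1809.05180.

\bibitem[BZ]{BZ}
N. Budur, M. Zordan, On representation zeta functions for special linear groups.
Int. Math. Res. Notices, doi:10.1093/imrn/rny057. With an erratum in
arXiv:1706.05525.

\bibitem[G]{G}
J. Gonz\'alez-S\'anchez, Kirillov's orbit method for $p$-groups and pro-$p$ groups.
Comm. Algebra 37 (2009), 4476--4488.

\bibitem[HSS]{HSS}
H.-C. Herbig, G. W. Schwarz, C. Seaton, When does the zero fiber of the moment map
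have rational singularities? arXiv:2108.07306.

\bibitem[H]{H}
R. Howe, Kirillov theory for compact $p$-adic groups. Pacific J. Math. 73 (1977),
365--381.

\bibitem[J]{J}
A. Jaikin-Zapirain, Zeta function of representations of compact $p$-adic analytic
groups. J. Amer. Math. Soc. 19 (2006), 91--118.

\bibitem[Ko]{Ko}
B. Kostant, The cascade of orthogonal roots and the coadjoint structure of the
nilradical of a Borel subgroup of a semisimple Lie group. Mosc. Math. J. 12 (2012),
605--620.

\bibitem[LL]{LL}
M. Larsen, A. Lubotzky, Representation growth of linear groups. J. Eur. Math. Soc. 10
(2008), 351--390.

\end{thebibliography}

\end{document}
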